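# Global well-posedness of the Schrödinger–KdV system at the natural endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger–Korteweg–de Vries system is globally well-posed in $L^2\times H^{-3/4}$ on the line, for all real coupling constants. On the circle it is globally well-posed in $L^2\times H^{-1/2}$ if the mean of the long wave is not an even integer. If the mean is an even integer, there is norm inflation in that space, and global well-posedness holds at the sharp endpoint $H^{1/4}\times L^2$. The proof does not use the energy. It combines conservation of mass with the integrability of the KdV component.

## 1. Introduction

Consider, on $\mathbb R$ or on $\mathbb T=\mathbb R/2\pi\mathbb Z$, the system
$$
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\qquad v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x, \tag{1.1}
$$
where $u$ is complex, $v$ is real and $\alpha,\beta,\gamma\in\mathbb R$. The mass $\|u\|_{L^2}^2$ is conserved. On $\mathbb T$ so is the mean $c=\frac1{2\pi}\int v$, and $H^s_c$ denotes the real elements of $H^s(\mathbb T)$ with mean $c$. On $\mathbb R$ we set $c=0$.

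### Previous results

On the line, Corcho and Linares [CL] proved local well-posedness in $L^2\times H^{-3/4+}$, and Guo and Wang [GW] reached $L^2\times H^{-3/4}$. Wu [W] proved local well-posedness in $H^k\times H^s$ for $(k,s)$ in
$$
\mathcal W_{\mathbb R}=\{k\ge0,\ \ -\tfrac34<s<4k,\ \ -1<k-s<2\}.
$$
The range of $k-s$ was widened in [CLS, BCZ]. Global well-posedness was known only for $k,s>1/2$ [CL, P, W, CLS].

On the circle, Arbieto, Corcho and Matheus [ACM] proved local well-posedness down to $H^{1/4}\times L^2$ and global well-posedness in $H^1\times H^1$. They asked what happens between their endpoint and the expected endpoint $L^2\times H^{-1/2}$, and whether solutions below the energy space are global. Matheus [M] obtained global solutions for $k=s>11/13$ if $\beta\neq0$, and for $k=s>8/9$ if $\beta=0$.

These global results rest on the energy and need $\alpha\gamma>0$ (see the discussion in [LZ]). To my knowledge, large-data global existence for $\alpha\gamma<0$ was open even for smooth data.

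### New results

We call (1.1) *globally well-posed* in $H^k\times H^s$ if $H^\infty$ data have global $H^\infty$ solutions and, for every $T$, the solution map extends to a map into $C([-T,T];H^k\times H^s)$ that is Lipschitz on bounded sets.

**Theorem 1.** For all real $\alpha,\beta,\gamma$, system (1.1) is globally well-posed in $L^2(\mathbb R)\times H^{-3/4}(\mathbb R)$, and in $H^k(\mathbb R)\times H^s(\mathbb R)$ for every $(k,s)\in\mathcal W_{\mathbb R}$.

On the circle put $s_c=0$ if $c\in2\mathbb Z$ and $s_c=-\frac12$ otherwise, and let
$$
\mathcal W_c=\{s_c\le s\le 4k-1-s_c,\ \ -\tfrac12\le k-s\le\tfrac32\}.
$$
For $c\in 2\mathbb Z$ this is the whole local range of [ACM].

**Theorem 2.** For all real $\alpha,\beta,\gamma,c$, system (1.1) is globally well-posed in $H^k(\mathbb T)\times H^s_c$ for every $(k,s)\in\mathcal W_c$. In particular this holds in $L^2\times H^{-1/2}_c$ if $c\notin2\mathbb Z$, and in $H^{1/4}\times L^2_c$ for every $c$.

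**Theorem 3.** Let $\alpha\gamma\ne0$ and $c\in2\mathbb Z$, and consider smooth periodic solutions with mean $c$.

(a) If $0\le k<\frac14$ and $s\ge2k-\frac12$, there are solutions $(u_j,v_j)$ and times $t_j\to0$ with
$$\|u_j(0)\|_{H^k}\to0,\qquad v_j(0)=c,\qquad\|v_j(t_j)\|_{H^s}\to\infty .$$

(b) If $k\ge0$ and $s<\min(0,2k-\frac12)$, the solution map is not uniformly continuous on any $H^k\times H^s_c$ neighbourhood of $(0,c)$, for any time interval $[0,T]$.

So for $\alpha\gamma\neq0$ the periodic system is well-posed in $L^2\times H_c^{-1/2}$ **if and only if** $c\notin2\mathbb Z$. For $c\in2\mathbb Z$, neither exponent in $H^{1/4}\times L^2$ can be lowered. This answers both questions in [ACM, §6].

The exponents $-3/4$ and $-1/2$ are optimal for a Lipschitz flow, already when $u\equiv0$ [CCT]. We do not study merely continuous flows below them.

The main step is an a priori bound in three cases:

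- **(L)** the line, with $k=0$ and $-\frac34\le s<-\frac12$;
- **(N)** the circle, with $c\notin2\mathbb Z$ and $(k,s)=(0,-\frac12)$;
- **(R)** the circle, with any $c$ and $(k,s)=(\frac14,0)$.

**Theorem 4.** In each case, every $H^\infty$ solution satisfies, throughout its interval of existence,
$$
\|u(t)\|_{H^k}+\|v(t)\|_{H^s}\le C\big(1+\|u_0\|_{H^k}+\|v_0\|_{H^s}\big)^6e^{CM|t|},\qquad M:=1+\|u_0\|_{L^2}^2 .
$$

### Method

After the KdV scaling with a small parameter $h$, the long wave is small and is driven by a force of size $h^3M$. We build from the Gardner transform a functional that KdV conserves exactly. We then show that the force changes it by $O(h^3M)$ per unit of rescaled time. This controls the original solution for a time of order $1/M$, however large $v$ is.

Several ingredients have precedents.

- Iteration driven by mass conservation is due to Colliander, Holmer and Tzirakis [CHT], for systems whose second equation is linear.
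- The KdV scaling was applied to (1.1) in [GW].
- The Gardner transform is from [MGK]. Miura-type maps were used at low regularity in [CCT, BK], and summation over the spectral parameter comes from [KVZ, KT].
- Integrable conservation laws have been applied to perturbed scalar equations in, for example, [GL, S].
- Arithmetic effects on periodic thresholds occur for the Zakharov system [Tk], and effects of the mean occur for the Majda–Biello system [WY].

## 2. Preliminaries

Implicit constants may depend on $\alpha,\beta,\gamma,c,k,s$, but never on $h$. We write $\langle x\rangle=(1+x^2)^{1/2}$ and $\|\cdot\|_q=\|\cdot\|_{L^q_x}$. Functions of the frequency also denote Fourier multipliers, and $P_L,P_{\le L},P_{\ge L}$ are sharp frequency projections.

### Rescaling

For $0<h\le1$ write
$$
u=e^{-i\alpha ct}h^{-1/2}\,U\big(h^{-3}t,h^{-1}(x-ct)\big),\qquad v=c-6h^{-2}Q\big(h^{-3}t,h^{-1}(x-ct)\big).
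$$
With $a=-6\alpha$, $b=-\gamma/6$ and $\rho=|U|^2$, the system becomes
$$
\begin{aligned}
iU_t-ich^2U_x+hU_{xx}&=ahQU+\beta h^2\rho\, U,\\
Q_t+Q_{xxx}&=6QQ_x+bh^3\rho_x .
\end{aligned}\tag{2.1}
$$
We have $\|U\|_2=\|u_0\|_2$. In the periodic case $Q$ has mean zero, frequencies lie in $h\mathbb Z$, and $dn$ is $h$ times counting measure. Put $\delta=h$ on the circle and $\delta=0$ on the line.

The dispersion relations are $n^3$ and $p(\xi)=ch^2\xi-h\xi^2$. With $\xi'=\xi+n$, the resonance function of the coupling is
$$
\Omega(n,\xi)=n^3+p(\xi)-p(\xi')=n(n^2+hn+2h\xi-ch^2).
$$
If $n=hj$ and $\xi=hl$ with $j,l\in\mathbb Z$, then $\Omega=h^2n(j^2+j+2l-c)$. Since $j^2+j$ is even,
$$
|\Omega|\ge \operatorname{dist}(c,2\mathbb Z)\,h^2|n|\qquad\text{on the circle.}\tag{2.2}
$$
Let $\mathcal Z=\{|n|\ge C_0,\ |\Omega|\le|n|^3/2\}$, with $C_0=C_0(c)$ large. Then
$$
h|\xi|\sim h|\xi'|\sim n^2\ \text{ on }\mathcal Z,\qquad \langle\Omega\rangle\gtrsim\langle n\rangle^3\ \text{ off }\mathcal Z.\tag{2.3}
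$$

### Weights

Let $(\theta,e_1,e_2)$ equal $(1+s,0,0)$ in case (L), $(\frac14,1,0)$ in case (N), and $(\frac14,0,1)$ in case (R). Thus $\frac14\le\theta<\frac12$. Define
$$
\mu(n)^2=\langle n\rangle^{2\theta}+e_1h\langle n\rangle+e_2h^3\langle n\rangle^2,\qquad m(n)=\frac{\langle n\rangle}{\mu(n)},\qquad \nu(\xi)=\langle e_2h^5\xi\rangle^{1/4}.
$$
We will control $\|m^{-1}Q\|_2$ and $\|\nu U\|_2$.

All three weights are nondecreasing in the absolute value of the frequency. Both $\mu$ and $\nu$ are at least $1$ and doubling, hence submultiplicative up to a constant. Also
$$
\mu^2\gtrsim\langle n\rangle^{1/2}+\delta\langle n\rangle,\qquad \nu\le\mu,\qquad m^{-1}\lesssim\langle n\rangle^{\theta-1}+h^{1/2}.\tag{2.4}
$$
We need the product estimate
$$
\|m^{-1}(fg)\|_2\lesssim\|\mu f\|_2\|g\|_2.\tag{2.5}
$$
By duality and Cauchy–Schwarz it suffices to bound $\int\mu(n)^{-2}m(n+n')^{-2}dn$ uniformly in $n'$. By monotonicity the integrand is at most $\langle n\rangle^{-2}+\langle n+n'\rangle^{-2}$, which proves (2.5).

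### Function spaces

Let $\tilde f$ be the space-time Fourier transform. Following Bourgain [B], put $\|f\|_{X^r}=\|\langle\sigma\rangle^r\tilde f\|_{L^2}$. The modulation is $\sigma=\tau-n^3$ for an *Airy function* and $\sigma=\tau-p(n)$ for a *Schrödinger function*. Conjugates of Schrödinger functions carry the relation $-p(-n)$. Sobolev embedding in time gives
$$
X^r\subset L^q_tL^2_x\qquad(2\le q<\infty,\ r\ge\tfrac12-\tfrac1q).\tag{2.6}
$$

Let $I=[t_0,t_1]$ with $|I|\le1$, and let $W(t)$ be the relevant free group. Let $\bar t$ be the point of $I$ nearest to $t$, and fix $\psi\in C_c^\infty$ equal to $1$ on $[-1,2]$. Define
$$
f^I(t)=\psi(t-t_0)W(t-\bar t)f(\bar t),\qquad \|f\|_{\mathcal S(I)}=\|f^I\|_{X^{1/2}}+\sup_I\|f\|_2,
$$
$$
\|F\|_{\mathcal N(I)}=\sup\Big\{\Big|\int_J\!\int F\bar g\,dx\,dt\Big|:\ J\subset I\text{ an interval},\ \|g\|_{X^{1/2}}\le1\Big\}.
$$
Clearly $\|F\|_{\mathcal N(I)}\le\|F\|_{L^2(I;L^2)}$. If $f$ solves the linear equation on $I$ with forcing $F$, then
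$$
\|f\|_{\mathcal S(I)}\lesssim\|f(t_0)\|_2+\|F\|_{\mathcal N(I)},\qquad \|f^I\|_{X^1}\lesssim\|f(t_0)\|_2+\|F\|_{L^2(I;L^2)}.\tag{2.7}
$$
Indeed, testing against cut-off free waves bounds $\sup_I\|f\|_2$. The forcing of $f^I$ is $1_IF$ plus a term containing $\psi'$, and $\langle\sigma\rangle^r\lesssim1+|\sigma|\langle\sigma\rangle^{r-1}$ gives the rest.

For smooth $f$, the norm $\|f\|_{\mathcal S(I)}$ is continuous in $t_1$ and is comparable to $\|f(t_0)\|_2$ when $t_1=t_0$.

Fix $r_0=\frac{15}{32}$ and $\eta=\frac1{40}$.

### Bilinear estimates

Suppose $f_1,f_2$ have dispersion relations $p_1,p_2$ and modulations at most $\Lambda_1,\Lambda_2$, where $1\le\Lambda_1\le\Lambda_2$. Cauchy–Schwarz gives
$$
\|f_1f_2\|_{L^2_{t,x}}\lesssim\Lambda_1^{1/2}\,\Gamma(\Lambda_2)^{1/2}\|f_1\|_{L^2_{t,x}}\|f_2\|_{L^2_{t,x}},\tag{2.8}
$$
where
$$\Gamma(\Lambda)=\sup_{\tau,n}\big|\{n_1:|p_1(n_1)+p_2(n-n_1)-\tau|\le2\Lambda\}\big|.$$
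Only frequencies allowed by the supports, and by any projection of the product, are counted. Summing over dyadic modulations by Schur's test, with kernel $(\Lambda_1/\Lambda_2)^{1/8}$, we get
$$
\Gamma(\Lambda)\lesssim D\Lambda^{1/2}\ \ (\Lambda\geq1)\quad\Longrightarrow\quad\|f_1f_2\|_{L^2_{t,x}}\lesssim D^{1/2}\|f_1\|_{X^{3/8}}\|f_2\|_{X^{3/8}}.\tag{2.9}
$$

**Lemma 5.** Let $f$ be an Airy function, let $U,U_1,U_2$ be Schrödinger functions, and let $N\ge1$. With space-time norms on the left,
$$
\|f\|_{L^4}\lesssim\|f\|_{X^{3/8}},\qquad\|P_{\ge N}f\|_{L^4}\lesssim(\delta+N^{-1/2})^{1/4}\|f\|_{X^{3/8}},\tag{2.10}
$$
$$
\|U\|_{L^4}\lesssim h^{-1/8}\|U\|_{X^{3/8}},\qquad\|fU\|_{L^2}\lesssim\|f\|_{X^{3/8}}\|U\|_{X^{3/8}},\tag{2.11}
$$
$$
\|P_{\ge h^{-3}}(U_1\bar U_2)\|_{L^2}\lesssim h^{1/2}\|U_1\|_{X^{r_0}}\|U_2\|_{X^{r_0}}.\tag{2.12}
$$

*Proof.* We have $n_1^3+(n-n_1)^3=3n(n_1-n/2)^2+n^3/4$. So $\Gamma\lesssim\delta+(\Lambda/N)^{1/2}$ for two Airy frequencies of the same sign and of size at least $N$. For frequencies in $[-1,1]$, $\Gamma\lesssim1$. For two Schrödinger functions, $\Gamma\lesssim\delta+(\Lambda/h)^{1/2}$. In the mixed case the phase is a monic cubic in $n_1$, so $\Gamma\lesssim\delta+\Lambda^{1/3}$. Now (2.9) gives (2.10) and (2.11).

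In (2.12), a factor with modulation above $h^{-8}$ gains $h^{3/4}$ in passing from $X^{r_0}$ to $X^{3/8}$, and (2.11) suffices. Otherwise we use (2.8). The phase is linear with slope $2h|n|\ge2h^{-2}$, so $\Gamma\lesssim h+h^2\Lambda$. Finally,
$$
\sum_{\Lambda_1\le\Lambda_2\lesssim h^{-8}}\Lambda_1^{1/32}\Lambda_2^{-15/32}(h+h^2\Lambda_2)^{1/2}\lesssim h^{1/2}.\qquad\square
$$

### Forms with a sharp time cutoff

We estimate trilinear and quadrilinear forms
$$
\int_J\int_{\sum n_j=0}A(n_1,n_2,\dots)\prod_j\hat f_j(t,n_j)\,dt,\qquad|J|\le1 .
$$
We call such a form *bounded* if it is $O(|J|^\eta\prod\|f_j\|_{X^{1/2}})$.

Let $\Omega=\sum p_j(n_j)$. Since $|\widehat{1_J}(\tau)|\lesssim|J|^\eta\langle\tau\rangle^{\eta-1}$, the form is at most a constant times
$$
|J|^\eta\int|A|\,\Big\langle\Omega+\sum\sigma_j\Big\rangle^{\eta-1}\prod|\tilde f_j| .
$$
We may therefore assume $\tilde f_j\ge0$. We omit the factor $|J|^\eta$ from now on and use two rules.

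**Rule 1.** The kernel can be absorbed into any one factor, by convolving $\tilde f_j$ with $\langle\tau\rangle^{\eta-1}$. This leaves an ordinary space-time integral. The new factor is bounded in $X^{r_0}$ by $C\|f_j\|_{X^{1/2}}$, because $H^{1/2}(\mathbb R)\cdot H^r(\mathbb R)\subset H^{r_0}(\mathbb R)$ for $r_0<r<\frac12-\eta$. We always apply this rule to a factor whose modulation is not being used.

**Rule 2.** Let $F_j(n)=\|\langle\sigma\rangle^{1/2}\tilde f_j(\cdot,n)\|_{L^2_\tau}$. The *low-modulation region* $\max_j\langle\sigma_j\rangle\le\langle\Omega\rangle/10$ contributes at most
$$
C\int_{\sum n_j=0}|A|\langle\Omega\rangle^{-3/4}\prod F_j(n_j).
$$
Indeed, there the kernel is $O(\langle\Omega\rangle^{\eta-1})$, and each $\sigma_j$ integral is $O(F_j\log^{1/2}(2\langle\Omega\rangle))$.

In the remaining *high-modulation region*, some $\langle\sigma_j\rangle\gtrsim\langle\Omega\rangle$.

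## 3. Multilinear estimates

A *coupling form* has an Airy factor at frequency $n$, a Schrödinger factor at frequency $\xi$, and the conjugate of a Schrödinger factor at frequency $\xi'=\xi+n$.

**Lemma 6.** In cases (L), (N) and (R), coupling forms with $|A|\lesssim A_1+A_2$ are bounded uniformly in $h$, where
$$
A_1=h\,m(n)\frac{\nu(\xi')}{\nu(\xi)},\qquad A_2=\frac{\mu(n)}{\nu(\xi)\nu(\xi')}.
$$

*Proof.* We first check that
$$
|A|\lesssim\langle n\rangle^{3/4}\ \text{ everywhere},\qquad\delta|A|^2\lesssim\langle\Omega\rangle\ \text{ on }\mathcal Z.\tag{3.1}
$$
In case (L) this is immediate. In case (N), $A_1\le A_2=\mu\lesssim\langle n\rangle^{1/2}$, and $h\mu^2\lesssim1+h^2|n|\lesssim\langle\Omega\rangle$ by (2.2).

In case (R) we have
$$
hm\le\min(h\langle n\rangle^{3/4},h^{-1/2})\le\langle n\rangle^{1/4},\qquad \frac{\nu(\xi')}{\nu(\xi)}\lesssim\langle n\rangle^{1/4},\qquad \nu(\xi)\nu(\xi')\gtrsim\langle h^5n\rangle^{1/4}.
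$$
These give the first bound in (3.1). On $\mathcal Z$, (2.3) gives $\nu(\xi)^2\sim\nu(\xi')^2\sim\langle h^2n\rangle$. Hence $hA_1^2\lesssim1$ and
$$hA_2^2\lesssim(h|n|^{1/2}+h^4n^2)\langle h^2n\rangle^{-2}\lesssim1.$$

Next, (3.1) implies
$$
\sup_\xi\int\frac{|A|^2}{\langle\Omega\rangle}\,dn\lesssim1.\tag{3.2}
$$
Off $\mathcal Z$ the integrand is $O(\langle n\rangle^{-3/2})$. For fixed $\xi$, the part in $\mathcal Z$ lies in two intervals on which $|n|\ge C_0$ and $|n|\sim N:=(h|\xi|)^{1/2}$. On each of them $\Omega/n$ is monotone with derivative of size $N$, so $|\Omega|\gtrsim N^2|n-n_*|$ for some $n_*$. The frequencies within $2\delta$ of $n_*$ contribute $O(1)$, by the second bound in (3.1). The others contribute $O(N^{3/2}N^{-2}\log(2+N))$. This proves (3.2).

Now fix the spatial frequencies. In the high-modulation region, put the factor with large modulation in $L^2_t$ and the other two in $L^4_t$, using Rule 1. Together with Rule 2, this bounds the form by
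$$
\iint|A|\langle\Omega\rangle^{-1/2}F_1(n)F_2(\xi)F_3(\xi+n)\,dn\,d\xi .
$$
Apply Cauchy–Schwarz, grouping $F_2$ with the multiplier, and use (3.2). $\square$

Let $\mathbb P$ subtract the spatial mean on the circle, and be the identity on the line. The next lemma gives versions, uniform in the period, of estimates of Bourgain [B] and Tao [T].

**Lemma 7.** For Airy functions $f$,
$$
\|\mu\,\partial_x(\mathbb Pf)^2\|_{\mathcal N(I)}\lesssim\big(\|\mu f\|_{X^{1/2}}+\|P_{\le1}f\|_{X^1}\big)^2,\tag{3.3}
$$
$$
\|\mu[\mathbb P(f^2)f_x]\|_{\mathcal N(I)}\lesssim\|\mu f\|_{X^{1/2}}^3.\tag{3.4}
$$

*Proof of (3.3).* Normalize the right side to $1$ and pair with a test function. After moving the weights onto the inputs, the multiplier is $O(|n_{\rm out}|)$ and all frequencies are nonzero. If $|n_{\rm out}|\le10$, use $L^2\times L^4\times L^4$.

Otherwise relabel the three factors so that $|n_1|\le|n_2|\le|n_3|\sim N$, with $N$ dyadic. Since $|n_2|\sim N$, Cauchy–Schwarz in $N$ reduces us to a uniform bound for each $N$. The multiplier is $O(N)$, and $|\Omega|=3|n_1n_2n_3|\sim N^2|n_1|$.

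The low-modulation region is acceptable because
$$\|N\langle N^2n_1\rangle^{-3/4}\|_{L^2(n_1\ne0)}\lesssim1.$$
In the high-modulation region with $|n_1|>1$, some $\langle\sigma_j\rangle^{1/2}\gtrsim N$, and we use $L^2\times L^4\times L^4$.

It remains to treat high modulation with $|n_1|\le1$. Then $f_1$ is an input, so $\|f_1\|_{X^1}\lesssim1$. Localize to $|n_1|\sim L$, with dyadic $L\gtrsim\delta$, and put $z=N^2L$.

If $\langle\sigma_1\rangle\gtrsim\langle z\rangle$, which includes the case $z\le1$, use $L^2_tL^\infty_x\times L^4_tL^2_x\times L^4_tL^2_x$. Bernstein's inequality gives the bound
$$NL^{1/2}\langle z\rangle^{-1}=z^{1/2}\langle z\rangle^{-1},$$
which is summable in $L$.

Otherwise $z>1$ and, say, $\langle\sigma_3\rangle\gtrsim z$. For the product $f_1f_2$ the phase has derivative of size $N^2$, so
$$
\Gamma(\Lambda)\lesssim\min(L,\delta+\Lambda N^{-2})\le(\delta+Lz^{-1/2})\Lambda^{1/2}.
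$$
By (2.9) the contribution is at most a constant times
$$Nz^{-1/2}(\delta+Lz^{-1/2})^{1/2}=(\delta/L+z^{-1/2})^{1/2}.$$
This is summable over dyadic $L\gtrsim\delta$ with $z>1$.

*Proof of (3.4).* The symmetrized symbol of $\mathbb P(f^2)f_x$ is $\frac i3n_{\rm out}(1-\#)$. Here $\#$ is the number of pairs of input frequencies with sum zero on the circle, and $\#=0$ on the line.

Pair with a test function and relabel so that $N\sim|n_1|\ge|n_2|\ge|n_3|\ge|n_4|$. Then $|n_2|\ge|n_1|/3$, and the multiplier is
$$O\big(N/(\mu(n_3)\mu(n_4))\big).$$
If $|n_1|\le10$, use four $L^4$ norms. If $|n_1|>10$ and $|n_4|\ge|n_1|/10$, then (2.10) and (2.4) give the bound $N(\delta+N^{-1/2})\mu(N)^{-2}\lesssim1$, and we sum in $N$ by Hölder's inequality.

Now let $|n_1|>10$ and $|n_4|<|n_1|/10$, and put $\ell=n_3+n_4$. On the circle the symbol vanishes when $\ell=0$, since then $\#=1$. Also
$$
|\Omega|=3|(n_1+n_4)(n_2+n_4)\ell|\sim N^2|\ell|,\qquad\mu(n_3)\gtrsim\langle\ell\rangle^{1/4}.
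$$
In the low-modulation region, bound $F_1*F_2$ and $F_3*F_4$ in $L^\infty$ and use
$$\int_{0<|\ell|\lesssim N}N\langle N^2\ell\rangle^{-3/4}d\ell\lesssim N^{-1/4}.$$

In the high-modulation region, localize to $|\ell|\sim L$, with no decomposition in $N$. For some $j$ the multiplier is $O(L^{-1/2}\langle L\rangle^{-1/4}\langle\sigma_j\rangle^{1/2})$. The ordering is no longer needed, so we may take $j=1$. Put $G=\langle\sigma\rangle^{1/2}f_1\in L^2_{t,x}$. With all factors normalized, Bernstein's inequality, (2.6) and (2.10) give
$$
\|P_L(Gf_2)\|_{L^{16/9}_tL^2_x}\lesssim L^{1/2}\|G\|_{L^2_{t,x}}\|f_2\|_{L^{16}_tL^2_x}\lesssim L^{1/2},
$$
$$
\|P_L(f_3f_4)\|_{L^{16/7}_tL^2_x}\le\|f_3f_4\|_{L^2_{t,x}}^{3/4}\|P_L(f_3f_4)\|_{L^4_tL^2_x}^{1/4}\lesssim L^{1/8}.
$$
The contribution is $O(L^{1/8}\langle L\rangle^{-1/4})$, which is summable over all dyadic $L>0$. $\square$

**Lemma 8.** On the circle with $h=1$, a coupling form is bounded if $|A|\lesssim\langle\Omega\rangle^{1/2}$. The same holds for a form with three Airy factors at nonzero frequencies.

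*Proof.* The high-modulation region follows from $L^2\times L^4\times L^4$. Rule 2 leaves the multiplier $\langle\Omega\rangle^{-1/4}$. For a coupling form, $\Omega$ is a monic cubic in $n$, so $\sup_\xi\sum_n\langle\Omega\rangle^{-1/2}<\infty$. For three Airy factors, $\langle\Omega\rangle^{-1/2}\le(\min_j|n_j|)^{-3/2}$. In both cases Cauchy–Schwarz finishes the proof. $\square$

## 4. Gardner variables

Let $(U,Q)$ be an $H^\infty$ solution of (2.1) with $\|m^{-1}Q(t)\|_2\le\epsilon_0$. Here $\epsilon_0$ is a sufficiently small constant, independent of $h$ and of the solution.

For $\kappa\in\{1,2,4,\dots\}$ put $D_\kappa=2\kappa+\partial_x$ and $D_\kappa^*=2\kappa-\partial_x$. Their inverses are convolutions with one-sided exponentials, periodized on the circle. The inverses therefore have norms
$$
O(\kappa^{-1}):L^2\to L^2,\qquad O(\kappa^{-1/2}):L^1\to L^2\text{ and }L^2\to L^\infty,\qquad O(1):L^1\to L^\infty.\tag{4.1}
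$$
Since $\|D_\kappa^{-1}Q\|_2\le\epsilon_0$, the map $w\mapsto D_\kappa^{-1}(Q-w^2)$ is a contraction on the real $L^2$ ball of radius $2\|D_\kappa^{-1}Q\|_2$. Its fixed point $w_\kappa$ satisfies
$$
Q=D_\kappa w_\kappa+w_\kappa^2,\qquad\|w_\kappa\|_2\sim\|D_\kappa^{-1}Q\|_2.\tag{4.2}
$$
By (4.1), $D_\kappa+2w_\kappa$ and $D_\kappa^*+2w_\kappa$ are invertible by Neumann series. Bootstrapping in (4.2) and the implicit function theorem give $w_\kappa\in C^1_tH^\infty_x$.

Gardner's identity is
$$
Q_t+Q_{xxx}-6QQ_x=(D_\kappa+2w_\kappa)\big[\partial_tw_\kappa+\partial_x^3w_\kappa-6(2\kappa w_\kappa+w_\kappa^2)\partial_xw_\kappa\big].
$$
It yields
$$
\partial_tw_\kappa+\partial_x^3w_\kappa=6(2\kappa w_\kappa+w_\kappa^2)\partial_xw_\kappa+bh^3(D_\kappa+2w_\kappa)^{-1}\rho_x.\tag{4.3}
$$
Consequently
$$
\frac12\frac d{dt}\|w_\kappa\|_2^2=-bh^3\int\rho\,\partial_xg_\kappa\,dx,\qquad g_\kappa:=(D_\kappa^*+2w_\kappa)^{-1}w_\kappa .
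$$
By (4.1),
$$
\|g_\kappa\|_2\lesssim\kappa^{-1}\|w_\kappa\|_2,\qquad\|g_\kappa\|_\infty\lesssim\kappa^{-1/2}\|w_\kappa\|_2.\tag{4.4}
$$
We also have
$$g_\kappa=(4\kappa^2-\partial_x^2)^{-1}(Q-w_\kappa^2)-2(D_\kappa^*)^{-1}(w_\kappa g_\kappa).$$
Differentiate this, using $\partial_x=2\kappa-D_\kappa^*$ on the last term. The result is
$$
\partial_xg_\kappa=\partial_x(4\kappa^2-\partial_x^2)^{-1}Q+2w_\kappa g_\kappa+R_\kappa,
$$
where
$$
R_\kappa=\tfrac12\big(D_\kappa^{-1}-(D_\kappa^*)^{-1}\big)w_\kappa^2-4\kappa(D_\kappa^*)^{-1}(w_\kappa g_\kappa),\qquad\|R_\kappa\|_\infty\lesssim\|w_\kappa\|_2^2.\tag{4.5}
$$

Put $a_\kappa=\kappa^{2\theta}+e_1h\kappa$ and define
$$
E=\sum_\kappa a_\kappa\|w_\kappa\|_2^2+e_2h^3\|Q\|_2^2,\qquad\mathcal M(n)=\sum_\kappa\frac{a_\kappa}{4\kappa^2+n^2}+e_2h^3.
$$
Summing the geometric series gives $\mathcal M\sim m^{-2}$. Hence, by (4.2),
$$
E\sim\|m^{-1}Q\|_2^2.\tag{4.6}
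$$
Since $\frac12\frac d{dt}\|Q\|_2^2=-bh^3\int\rho\,Q_x$, we obtain the basic identity
$$
E(t_1)-E(t_0)=-2bh^3\int_{t_0}^{t_1}\!\!\int\rho\Big[\partial_x\mathcal MQ+\sum_\kappa a_\kappa(2w_\kappa g_\kappa+R_\kappa)\Big]dx\,dt.\tag{4.7}
$$
The sum converges absolutely by (4.4)–(4.6).

From now on write $w=w_1$. By (4.2) and (2.5), $\|\mu w\|_2\lesssim\epsilon_0+\epsilon_0\|\mu w\|_2$, so
$$
\|\mu w\|_2\lesssim\epsilon_0.\tag{4.8}
$$

## 5. The a priori bound

**Proposition 9.** Let $|I|\le1$ and $hM\le\epsilon_0$. Suppose an $H^\infty$ solution of (2.1) satisfies
$$\|m^{-1}Q\|_2\le\epsilon_0,\qquad\|\nu U\|_2^2\le2M\qquad\text{on }I=[t_0,t_1].$$
Then
$$
\|\mu w\|_{\mathcal S(I)}\lesssim\epsilon_0,\qquad\|\nu U\|_{\mathcal S(I)}\lesssim M^{1/2},\tag{5.1}
$$
$$
|E(t_1)-E(t_0)|\lesssim h^3M,\tag{5.2}
$$
$$
\big|\|\nu U(t_1)\|_2^2-\|\nu U(t_0)\|_2^2\big|\lesssim h^3M^2.\tag{5.3}
$$

Throughout the proof, the multilinear estimates are applied to the extensions $w^I$ and $U^I$.

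*Proof of (5.1).* Call the two norms $K_w$ and $K_U$, and insert $Q=D_1w+w^2$ into the Schrödinger equation. Lemma 6 with $A_1$ handles the term $h(D_1w)U$. The $L^4$ estimates, submultiplicativity and $\nu\le\mu$ handle the other terms. Thus
$$
K_U\lesssim M^{1/2}+(K_w+h^{3/4}K_w^2)K_U+h^{3/2}K_U^3.\tag{5.4}
$$

On the circle, $2w+w^2=Q-w_x$ has mean zero. So in both geometries (4.3) reads
$$
w_t+w_{xxx}=6\partial_x(\mathbb Pw)^2+6\mathbb P(w^2)w_x+\phi,\qquad\phi=bh^3D_1^{-1}\rho_x-2D_1^{-1}(w\phi).
$$
We have $\|\phi\|_2\lesssim h^3\|\rho\|_2$, and hence $\|\phi\|_{L^2(I;L^2)}\lesssim h^{11/4}K_U^2$ by (2.11). Apply Lemma 6 with $A_2$ to the first term of $\phi$, and (2.5) and (4.8) to the second. This gives
$$\|\mu\phi\|_{\mathcal N(I)}\lesssim h^{11/4}K_U^2.$$

The nonlinearity also equals $\partial_x(6w^2+2w^3)$, and $\|w\|_3\lesssim\epsilon_0$ by (4.8). Bernstein's inequality and (2.7) give
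$$\|P_{\le1}w^I\|_{X^1}\lesssim\epsilon_0+h^{11/4}K_U^2.$$
Lemma 7 now yields
$$
K_w\lesssim\epsilon_0+(K_w+\epsilon_0+h^{11/4}K_U^2)^2+K_w^3+h^{11/4}K_U^2.\tag{5.5}
$$
Inequalities (5.4) and (5.5) hold on every interval $[t_0,t]\subset I$. As $hM\le\epsilon_0\ll1$, continuity in $t$ proves (5.1).

*Proof of (5.2).* We show that the integral in (4.7) is $O(M)$. We will use
$$\|\rho\|_1\le M,\qquad\|\rho\|_{L^2(I;L^2)}\lesssim h^{-1/4}M.$$

(i) *The term $\partial_x\mathcal MD_1w$.* Its symbol is $O(\mu^2)$, so Lemma 6 with $A_2$ applies.

(ii) *The term $\partial_x\mathcal M(w^2)$.* Since $|n|\mathcal M\lesssim\mu/m$, its contribution is at most
$$C\|\mu(w^2)\|_{L^2(I;L^2)}\|m^{-1}\rho\|_{L^2(I;L^2)}.$$
The first norm is $O(\epsilon_0^2)$ by (2.10). By (2.4) and $\theta<\frac12$, we have $\|m^{-1}\rho\|_2\lesssim\|\rho\|_1+h^{1/2}\|\rho\|_2$. So the second norm is $O(M)$.

(iii) *The remainders $R_\kappa$.* By (4.5) they contribute $O(M\sup_IE)$.

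(iv) *The terms $w_\kappa g_\kappa$ with weight $e_1h\kappa$.* At each time, (4.4) bounds their sum by
$$Ch\sum_\kappa\kappa^{1/2}\|w_\kappa\|_2^2\|\rho\|_2\lesssim hE\|\rho\|_2.$$
The time integral is $O(h^{3/4}M)$.

(v) *The terms $w_\kappa g_\kappa$ with weight $\kappa^{2\theta}$.* By (4.2),
$$
w_\kappa=D_\kappa^{-1}D_1w+D_\kappa^{-1}(w^2-w_\kappa^2).
$$
The symbol of $D_\kappa^{-1}D_1$ is bounded by $1$, and the last term is $O(\epsilon_0^2)$ in $L^\infty$. The mixed estimate in (2.11) therefore gives $\|w_\kappa U\|_{L^2(I;L^2)}\lesssim M^{1/2}$, uniformly in $\kappa$ and $h$. By (4.4) and (4.6), $\|g_\kappa\|_\infty\lesssim\kappa^{-1/2-\theta}$. The total contribution is at most
$$
\sum_\kappa\kappa^{2\theta}\sup_I\|g_\kappa\|_\infty\,\|w_\kappa U\|_{L^2(I;L^2)}\|U\|_{L^2(I;L^2)}\lesssim M\sum_\kappa\kappa^{\theta-1/2}\lesssim M .
$$

*Proof of (5.3).* In cases (L) and (N) this is conservation of mass. In case (R), the increment equals $2\operatorname{Im}\int_I\int VU\,\overline{\nu^2U}$, where
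$$
V=ahD_1w+ahw^2+\beta h^2P_{<h^{-3}}\rho+\beta h^2P_{\ge h^{-3}}\rho .
$$
Each summand is real. So, after symmetrization, the weight enters only through the difference $\nu(\xi')^2-\nu(\xi)^2$. This difference is at most $h^5|n|$ in absolute value, where $n$ is the frequency of $V$. Recall also that $m\le h^{-3/2}$ and $h^{3/2}|n|\le\mu$. The four summands are estimated as follows.

- The first has multiplier $O\big(h^6|n|m(n)/(\nu(\xi)\nu(\xi'))\big)=O(h^3A_2)$. By Lemma 6 it contributes $O(h^3M)$.
- For the second, $h^6|n|\le h^{9/2}\mu(n)$. The $L^4$ estimates give $O(h^{17/4}M)$.
- For the third, $h^7|n|\le h^4$. The $L^4$ estimate gives $O(h^{7/2}M^2)$.
- For the fourth we do not symmetrize. Submultiplicativity of $\nu$, Rule 1 and two applications of (2.12) give $O(h^2\cdot h\,M^2)$. $\square$

### Proof of Theorem 4

The symmetry $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$ reduces us to $t\ge0$. Let $\mathcal E_h(t)$ and $\mathcal D_h(t)$ be the values of $\|m^{-1}Q\|_2^2$ and $\|\nu U\|_2^2-\|U\|_2^2$ at the rescaled time $h^{-3}t$. In the original variables,
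$$
\mathcal E_h=\frac1{36}\int\big(h^3\langle h\xi\rangle^{2\theta-2}+e_1h^4\langle h\xi\rangle^{-1}+e_2h^6\big)\,|\widehat{v-c}|^2d\xi,
$$
$$
\mathcal D_h=\int\big(\langle e_2h^6\xi\rangle^{1/2}-1\big)|\hat u|^2d\xi .
$$
These formulas give
$$
h^6\|v-c\|_{H^s}^2\lesssim\mathcal E_h\lesssim h^{3/2}\|v-c\|_{H^s}^2,\qquad\mathcal D_h\le h^3\|u\|_{H^k}^2\le M+\mathcal D_h.\tag{5.6}
$$
For $K\ge1$ they also give
$$
\mathcal E_{h/K}\le K^{-3/2}\mathcal E_h,\qquad\mathcal D_{h/K}\lesssim K^{-3}\mathcal D_h.\tag{5.7}
$$
For the last bound, note that $\langle y\rangle^{1/2}-1\sim\min(y^2,|y|^{1/2})$.

Choose a small constant $d_0\le\epsilon_0$. Suppose that at some time $t_*$,
$$
hM\le d_0,\qquad\mathcal E_h(t_*)\le d_0,\qquad\mathcal D_h(t_*)\le M/2.\tag{5.8}
$$
We claim that, as long as the solution exists,
$$
\mathcal E_h\le\epsilon_0^2,\qquad\mathcal D_h\le M\qquad\text{on }[t_*,t_*+d_0/M].\tag{5.9}
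$$
After rescaling, this interval is covered by at most $1+d_0h^{-3}/M$ intervals of length at most $1$. While (5.9) holds, Proposition 9 applies on each of them. Summing (5.2) and (5.3), and using (4.6), gives
$$\mathcal E_h\le Cd_0,\qquad\mathcal D_h\le M/2+Cd_0M.$$
For small $d_0$ these bounds improve (5.9), so the claim follows by continuity.

By (5.7), there is a fixed $K$ such that (5.8) holds again at time $t_*+d_0/M$, with $h/K$ in place of $h$. By (5.6), it holds at time $0$ for some
$$h_0\sim(1+\|u_0\|_{H^k}+\|v_0\|_{H^s})^{-2}.$$
Therefore (5.9) holds at time $t$ with some $h\ge h_0K^{-Mt/d_0}$. Now (5.6) gives $\|u(t)\|_{H^k}+\|v(t)\|_{H^s}\lesssim h^{-3}$, as required. $\square$

## 6. Proofs of Theorems 1 and 2

### Local theory on the circle

Take $h=1$ and $(k,s)\in\mathcal W_c$; in particular $k\ge0$. The two coupling terms have multipliers
$$
\frac{\langle\xi'\rangle^k}{\langle\xi\rangle^k\langle n\rangle^s}\qquad\text{and}\qquad\frac{|n|\langle n\rangle^s}{\langle\xi\rangle^k\langle\xi'\rangle^k}.
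$$
Off $\mathcal Z$ they are $O(\langle n\rangle^{k-s})$ and $O(\langle n\rangle^{1+s-k})$, hence $O(\langle n\rangle^{3/2})$. On $\mathcal Z$ they are $O(|n|^{-s})$ and $O(|n|^{1+s-4k})$, hence $O(|n|^{-s_c})$. By (2.2) and (2.3), both are $O(\langle\Omega\rangle^{1/2})$ everywhere, so Lemma 8 applies.

For $s\ge-\frac12$ the multiplier of $QQ_x$ is $O(|n_1n_2n_3|^{1/2})$, so Lemma 8 applies to it too. (This is the estimate of [KPV].) The cubic term is bounded by (2.11).

Thus every nonlinear term is bounded in the appropriately weighted $\mathcal N(I)$ norm, with a factor $|I|^\eta$. This factor also makes the Duhamel integrals continuous in time. For rough functions these integrals are defined as limits under Fourier truncation.

By (2.7), the Duhamel map is a contraction on a ball in the space of pairs with
$$\langle\partial_x\rangle^kU,\ \langle\partial_x\rangle^sQ\in C(I;L^2)\cap X^{1/2}|_I.$$
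The length of $I$ depends only on the norm of the data. We obtain existence, uniqueness in this class, and Lipschitz dependence.

### Local theory on the line

We use two known results.

First, let $(k,s)\in\mathcal W_{\mathbb R}$, and let $X^{k,r}$ and $Y^{s,r}$ be the usual Schrödinger and Airy Bourgain spaces. For $r=\frac12+$ and $r'=(r-1)+$,
$$
\|uv\|_{X^{k,r'}}\lesssim\|u\|_{X^{k,r}}\|v\|_{Y^{s,r}},\qquad\|(u_1\bar u_2)_x\|_{Y^{s,r'}}\lesssim\|u_1\|_{X^{k,r}}\|u_2\|_{X^{k,r}},
$$
$$
\|u_1\bar u_2u_3\|_{X^{k,r'}}\lesssim\prod_j\|u_j\|_{X^{k,r}},\qquad\|(v_1v_2)_x\|_{Y^{s,r'}}\lesssim\|v_1\|_{Y^{s,r}}\|v_2\|_{Y^{s,r}}.
$$
See [W, KPV]; the statements are collected in [CLS, Lemmas 2.1–2.3]. They give local well-posedness by contraction.

Second, by [GW, Theorem 1.1], on each ball of $L^2\times H^{-3/4}$ the smooth solution map extends to a Lipschitz map into $C([-T,T];L^2\times H^{-3/4})$. The time $T$ depends only on the radius of the ball.

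### Globalization

Let $\mathcal W$ denote $\mathcal W_c$ or $\mathcal W_{\mathbb R}$. Its *base points* are $(\frac{1+2s_c}4,s_c)$ on the circle, and $(0,s)$ with $-\frac34<s<-\frac12$ on the line.

By the Leibniz rule, the estimates at $(k+j,s+j)$, $j\in\mathbb N$, hold with one factor at that level and all others at level $(k,s)$. So an $H^\infty$ solution persists while its norm at a base point stays bounded. By Theorem 4, $H^\infty$ solutions are global.

Call $(k,s)$ *controlled* if, for smooth solutions, the $H^k\times H^s$ norm on $[-T,T]$ is bounded in terms of $T$ and its initial value. By Theorem 4 the base points are controlled, and so is $(0,-\frac34)$ on the line.

Suppose $(k,s)\in\mathcal W$ is controlled. Then the Bourgain norms at this level are uniformly bounded on subintervals of $[-T,T]$ of a fixed length. Control propagates in two ways.

- Let $(k',s)\in\mathcal W$ with $k'>k$. At that level, the estimates for $uv$ and, by the Leibniz rule, for $|u|^2u$ are linear in the top norm of $u$. So $\|u\|_{H^{k'}}$ grows by at most a fixed factor on intervals of a fixed length, and $(k',s)$ is controlled.
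- Let $(k,s')\in\mathcal W$ with $s'>s$. The term $(|u|^2)_x$ is already bounded at that level, and the estimate for $(v^2)_x$ is linear in the top norm of $v$. So $(k,s')$ is controlled.

Every point of $\mathcal W$ is reached from a base point by finitely many such moves. We describe them in reverse.

- In $\mathcal W_c$, lower $s$ to $s'=\max(s_c,k-\frac32)$, and then lower $k$ to $\max(s'-\frac12,\frac{s'+1+s_c}4)$. This either reaches the base point or decreases $k$ by at least $\frac34$.
- In $\mathcal W_{\mathbb R}$, if $k>1$, lower $s$ to $\min(s,k-1)$ and then $k$ to $k-\frac12$. If $k\le1$, lower $s$ to $\min(s,-\frac58)$ and then $k$ to $0$.

Thus all the pairs in Theorems 1 and 2 are controlled. On a bounded set of smooth data, we can therefore iterate the local Lipschitz estimate a fixed number of times to cover $[-T,T]$. Density completes the proof. $\square$

## 7. Proof of Theorem 3

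Take $h=1$ and $c\in2\mathbb Z$. For $n\ne0$, we have $\Omega(n,\xi)=0$ exactly when
$$\xi=\xi_n:=\frac c2-\frac{n(n+1)}2,$$
and then $\xi'=\xi_{n-1}$. Otherwise $|\Omega|\ge2|n|$.

Write
$$U=\sum_\xi U_\xi(t)e^{i\xi x+ip(\xi)t},\qquad Q=\sum_n Q_n(t)e^{inx+in^3t}.$$
For $j\ge0$ put $x_j=U_{\xi_j}$ and $y_j=Q_j$, so that $y_0=0$. The exactly resonant part of the coupling is the vector field
$$
i\dot x_j=a(y_{j+1}x_{j+1}+\bar y_jx_{j-1}),\qquad\dot y_j=ibj\,x_{j-1}\bar x_j.\tag{7.1}
$$

Near a large index $j=N$ we compare the full equation with the lattice system
$$
i\dot X_j=a(Y_{j+1}X_{j+1}+\bar Y_jX_{j-1}),\qquad\dot Y_j=ib_*X_{j-1}\bar X_j\qquad(j\in\mathbb Z).\tag{7.2}
$$
This system is globally solvable in $\ell^2\times\ell^2$, because $\|X\|_{\ell^2}$ is conserved and $\|\dot Y\|_{\ell^2}\le|b_*|\|X\|_{\ell^2}^2$.

**Lemma 10.** Let $0\le d<\frac12$ with $d\le2k$, and put $B=N^{1/2-d}$. Set $b_*=b$ if $d=2k$, and $b_*=0$ otherwise. Let $(X,Y)$ solve (7.2) with finitely supported data. Let $(U,Q)$ be the smooth solution of (2.1) with
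$$
x_{N+j}(0)=N^{-2k}X_j(0),\qquad y_{N+j}(0)=BY_j(0),
$$
with $Q$ real and all other initial coefficients zero. Then, for fixed $\Theta>0$ and $j$, as $N\to\infty$,
$$
N^{2k}x_{N+j}(\Theta/B)\to X_j(\Theta),\qquad B^{-1}y_{N+j}(\Theta/B)\to Y_j(\Theta).
$$

*Proof.* Constants here may depend on $\Theta$ and $(X,Y)$, but not on $N$. Replace $U$ by $N^{2k-d}U$. This multiplies $b$ and $\beta$ by $N^{2d-4k}\le1$, and the new $b$ tends to $b_*$. Put $\varepsilon=N^{-d}$, so that $B=\sqrt N\varepsilon\to\infty$.

Let $Z=(U_\xi,Q_n)$. Measure it by $\|Z\|=\|\lambda U\|_2+\|\omega Q\|_2$, where
$$
\lambda(\xi)^2=1+|\xi|^{1/2}/N,\qquad\omega(n)^2=|n|^{-1}(1+|n|/N).
$$
We use the same weights in $\mathcal S(I)$ and $\mathcal N(I)$. Write the equation as $\dot Z=\mathcal R(Z,Z)+F$, where $\mathcal R$ is the real-bilinear map given by (7.1).

We have $\lambda(\xi_j)^2\sim1+j/N$, $\omega^{-1}\le\sqrt N$ and $j\omega(j)\le\sqrt N(1+j/N)$. Hence
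$$
\|\mathcal R(Z,Z')\|\lesssim\sqrt N\,\|Z\|\|Z'\|.\tag{7.3}
$$

The coupling terms in $F$ have $\Omega\ne0$. Their multipliers are
$$\frac{\lambda(\xi')}{\omega(n)\lambda(\xi)}\qquad\text{and}\qquad\frac{|n|\omega(n)}{\lambda(\xi)\lambda(\xi')}.$$
Both are $O(|n|)$ everywhere and $O(|n|^{1/2})$ on $\mathcal Z$, so Lemma 8 applies. The weights $\lambda$ and $(1+|n|/N)^{1/2}$ are submultiplicative, so the KdV and cubic terms are bounded as in §6. Therefore
$$
\|F\|_{\mathcal N(I)}\lesssim|I|^\eta\big(\|Z\|_{\mathcal S(I)}^2+\|Z\|_{\mathcal S(I)}^3\big).\tag{7.4}
$$

Define $Z^{\rm app}$ by
$$x_{N+j}=\varepsilon X_j(Bt),\qquad y_{N+j}=BY_j(Bt)\qquad(|j|\le\sqrt N),$$
with $Q$ real and no other modes. Then $\|Z^{\rm app}\|\lesssim\varepsilon$, and $Z^{\rm app}(0)=Z(0)$ for large $N$. The lattice trajectory on $[0,\Theta]$ is compact in $\ell^2\times\ell^2$, and $(N+j)/N\to1$ uniformly for $|j|\le\sqrt N$. Thus, uniformly on $[0,\Theta/B]$,
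$$
\|\dot Z^{\rm app}-\mathcal R(Z^{\rm app},Z^{\rm app})\|=o(\varepsilon B).
$$

On $I=[0,t_1]\subset[0,\Theta/B]$, make the bootstrap assumptions
$$\sup_I\|Z-Z^{\rm app}\|\le\varepsilon,\qquad\|Z\|_{\mathcal S(I)}\le\varepsilon B^{\eta/4}.$$
By (7.4), $\|F\|_{\mathcal N(I)}\lesssim\varepsilon B^{-\eta/4}$. By (7.3) and (2.6) with $q=8/\eta$,
$$\|\mathcal R(Z,Z)\|_{\mathcal N(I)}\lesssim\varepsilon B|I|^{1-\eta/8}\lesssim\varepsilon B^{\eta/8}.$$
So (2.7) gives $\|Z\|_{\mathcal S(I)}\lesssim\varepsilon B^{\eta/8}$, which improves the second assumption. Moreover,
$$
\|(Z-Z^{\rm app})(t)\|\le o(\varepsilon)+CB\int_0^t\|Z-Z^{\rm app}\|\,dt' .
$$
Gronwall's inequality gives $\|Z-Z^{\rm app}\|=o(\varepsilon)$, which improves the first assumption. By continuity this bound holds on all of $[0,\Theta/B]$, and the lemma follows. $\square$

**Proof of (a).** Take $d=2k$, so that $b_*=b\ne0$. Fix a real nonzero $\chi\in C_c^\infty(\mathbb R)$. The sequences
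$$
X_j=\chi(j/L),\qquad Y_j=ibt\,\chi(j/L)^2
$$
solve (7.2) on $[0,\Theta]$ up to an error $O_\Theta(L^{-1})$ on $O(L)$ sites. This error is $O_\Theta(L^{-1/2})$ in $\ell^2$, and the sequences are bounded in $\ell^\infty$ uniformly in $L$. By Gronwall's inequality and continuity, the exact solution with the same data stays within $O_\Theta(L^{-1/2})$ of them in $\ell^2$. For that solution $Y(0)=0$, and
$$
\frac{\|Y(\Theta)\|_{\ell^2}}{\|X(0)\|_{\ell^2}}\longrightarrow|b|\,\Theta\,\frac{\|\chi^2\|_2}{\|\chi\|_2}\qquad(L\to\infty).
$$
This ratio can be made arbitrarily large.

System (7.2) is invariant under $(X,Y)(t)\mapsto \varrho\,(X,Y)(\varrho t)$ for $\varrho>0$. So for each $\zeta>0$ there are a solution with finitely supported data and a time $\Theta$ such that
$$\|X(0)\|_{\ell^2}\le\zeta,\qquad Y(0)=0,\qquad\|Y(\Theta)\|_{\ell^2}\ge\zeta^{-1}.$$
Since $|\xi_{N+j}|\sim N^2$, the solutions in Lemma 10 satisfy $\|u(0)\|_{H^k}\lesssim\zeta$ and $v(0)=c$. Since $N^sB\ge1$, they also satisfy
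$$\liminf_{N\to\infty}\|v(\Theta/B)\|_{H^s}\gtrsim\zeta^{-1}.$$
As $\Theta/B\to0$, a diagonal choice with $\zeta\to0$ proves (a).

**Proof of (b).** Choose $d\in[0,\frac12)$ with $s+\frac12<d\le2k$. Let $\mathbf e$ be the unit sequence supported at $j=0$, and let $\zeta>0$.

The lattice solution with data $(\zeta\mathbf e,0)$ is stationary. The solution with data $(\zeta\mathbf e,\mathbf e)$ has $i\dot X_{-1}(0)=a\zeta\ne0$, so $X_{-1}(\Theta)\ne0$ for some $\Theta>0$.

For large $N$, the two corresponding data in Lemma 10 lie within $O(\zeta)$ of $(0,c)$. Their distance in $H^k\times H^s$ is $O(N^{s+1/2-d})$, which tends to zero. At the times $\Theta/B\to0$, however, their $u$ components differ in $H^k$ by at least a fixed multiple of $|X_{-1}(\Theta)|$. Since $\zeta$ is arbitrary, this proves (b). $\square$
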